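# The Square-Root Law of Approximate Incentive Compatibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much does a seller gain when buyers ignore deviations worth at most $\varepsilon$? The order of the gain is known for one buyer and one good, and rounding arguments give a general upper bound of order $\sqrt\varepsilon$. We find the exact first-order term for any number of buyers and goods, any convex feasibility constraint that allows exclusion, and any independent type distributions with densities and bounded supports. The gain is $\Gamma\sqrt{2\varepsilon}+o(\sqrt\varepsilon)$, where $\Gamma$ is the expected length of the gap between values and virtual values, measured by the Hessian of the optimal indirect utility. We then prove that $\Gamma>0$ in every auction with at least two identically distributed additive buyers and a smooth density on the cube, whatever the number of goods. Competition therefore changes the order of the gain, and the square-root loss of rounding is unavoidable on each of these instances. The proofs use a localized rounding argument and a regularity result for optimal virtual values.

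## 1. Introduction

Auctions that are computed, learned or implemented with finite precision are usually only approximately incentive compatible. Buyers, for their part, may not act on small gains from misreporting. Both facts lead to the same problem: optimize over mechanisms in which no misreport improves a buyer's expected utility by more than $\varepsilon$.

Balseiro, Besbes and Castro (2024) began the study of this problem with one buyer and one good. They left open the case of several buyers, and asked whether the classical rounding bound is tight. We address the general question:

> *In a market with many buyers and many goods, what is the value of relaxing incentive compatibility by $\varepsilon$, and which feature of the market determines it?*

**Existing benchmarks.** Suppose that there is one buyer and one good, and that the revenue curve falls like $|v-p^\star|^\alpha$ around the optimal price. Balseiro et al. (2024) show that the gain is then of order $\varepsilon^{\alpha/(2\alpha-1)}$ up to a logarithm, or $\varepsilon^{2/3}$ in the smooth case. With $n$ buyers, transformations that restore exact incentive compatibility bound the gain by $O(n\sqrt\varepsilon)$. They do not identify the gain on a given instance.

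**Contributions.** Our first result, Theorem 1, is an exact expansion of the optimal profit:

$$\Pi(\varepsilon)=\Pi(0)+\Gamma\sqrt{2\varepsilon}+o(\sqrt\varepsilon),\qquad \Gamma=\max_{u}\ \inf_{\xi}\ \sum_{i=1}^n \mathbb E\sqrt{\xi_i^\top\, D^2u_i\ \xi_i}.$$

Here $u$ ranges over the interim utilities of optimal exactly incentive-compatible mechanisms, and $v_i-\xi_i(v_i)$ ranges over optimal virtual values. The densities need not be continuous, and neither the optimal mechanism nor the virtual values need be unique.

Only the absolutely continuous part of the Hessian enters the formula. Thus a jump in the allocation, such as a posted price, contributes nothing at order $\sqrt\varepsilon$. The gain comes from allocations that vary gradually with the type.

Our second result, Theorem 2, shows that competition creates such variation. With at least two identically distributed additive buyers and a smooth density, $\Gamma$ is positive for every number of goods. A buyer's values may be correlated across goods. Optimal auctions are not known explicitly in this generality, so the proof works from their optimality conditions.

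| Instance | Gain |
|---|---|
| One buyer, one good (Balseiro et al. 2024) | $\tilde\Theta(\varepsilon^{\alpha/(2\alpha-1)})$ |
| General model (Theorem 1) | $\Gamma\sqrt{2\varepsilon}+o(\sqrt\varepsilon)$ |
| $n\ge2$ regular i.i.d. buyers, one good (Corollary 1) | $\Gamma$ explicit, of order $n^{-1/2}$ if the density is continuous and positive at the top |
| One buyer, many goods (Corollary 2) | $\Gamma=\max_u\mathbb E\sqrt{v^\top D^2u\,v}$ |
| $n\ge2$ i.i.d. additive buyers, many goods, smooth density (Theorem 2) | $\Theta(\sqrt\varepsilon)$ |

### 1.1 Literature Review

The closest work is Balseiro et al. (2024). Our model extends theirs, and we follow their insight that a buyer's best response is an object to be optimized. When $\Gamma=0$ we obtain only $o(\sqrt\varepsilon)$, so their result remains the sharper one in their setting.

Restoring incentives by discounting prices is an idea attributed to Nisan (Balcan et al. 2005); see also Madarász and Prat (2017). For several buyers it is combined with the replica–surrogate matching of Hartline, Kleinberg and Malekian (2015). This is done by Daskalakis and Weinberg (2012), Rubinstein and Weinberg (2015) and Cai et al. (2021). Our Lemma 3 adds a bonus to this matching so that incentives are repaired only on a chosen set of types.

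We use indirect utilities as in Rochet and Choné (1998). Duality for multi-good auctions was developed by Daskalakis, Deckelbaum and Tzamos (2017), Cai, Devanur and Weinberg (2016), and Kolesnikov et al. (2022). The reduction to one buyer with a shadow cost in Section 5.2 appears in the last of these papers. For independent uniform values, Yin (2026) constructs the optimal auction and proves that the marginal shadow cost is Lipschitz. Our Proposition 4 proves absolute continuity for general smooth densities by a different method. These papers all concern exact incentive compatibility.

Several analytic ideas are borrowed. Lemma 2 removes singular multipliers as in Rockafellar and Wets (1976). Lemma 4 is analogous to the upper semicontinuity of affine surface area (Lutwak 1991). Lemma 5 is known (Hiriart-Urruty and Seeger 1989). Testing optimality by raising the indirect utility, as we do for Proposition 4, goes back to Caffarelli and Lions; see McCann, Rankin and Zhang (2023).

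## 2. Problem Formulation

A seller faces $n\ge1$ buyers. Buyer $i$ has a private type $v_i\in\mathbb R^{d_i}$ and obtains $v_i\cdot x_i-t_i$ from an allocation $x_i$ and a payment $t_i$. The seller chooses $x=(x_1,\dots,x_n)\in X$ at cost $C(x)$. We write $X_i$ for the projection of $X$ on buyer $i$'s coordinates.

**Assumption 1.**

1. Types are independent, and $v_i$ has a density $f_i$ with bounded support $\mathcal S_i$.
2. The set $X$ is compact and convex with nonempty interior. The cost $C:X\to[0,\infty)$ is convex and continuous, with $C(0)=0$.
3. Replacing any $x_i$ by $0$ keeps $x$ in $X$ and does not increase $C$.

The assumption is maintained throughout. It covers additive, unit-demand and combinatorial auctions, as well as nonlinear pricing with convex costs. A lottery over allocations can be replaced by its mean.

An allocation rule is a measurable map $x$ from type profiles to $X$. Its interim allocations are $q_i(v_i)=\mathbb E_{v_{-i}}[x_i(v_i,v_{-i})]$. With interim payments $t_i$, the seller solves

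$$\begin{aligned}\Pi(\varepsilon)=\sup_{x,t}\ \ &\mathbb E\Big[\sum_i t_i(v_i)-C(x)\Big]\\ \text{s.t.}\ \ &v\cdot q_i(v)-t_i(v)\ge0,&&\text{(IR)}\\ &v\cdot q_i(v)-t_i(v)\ge v\cdot q_i(v')-t_i(v')-\varepsilon,&&\text{(IC}_\varepsilon\text{)}\end{aligned}$$

for all $i$ and all $v,v'\in\mathcal S_i$.

**Reformulation via indirect utilities.** Let $\mathcal U_i$ be the set of convex functions $w:\mathbb R^{d_i}\to[0,\infty)$ whose subgradients lie in $X_i$. Write $w^*$ for the convex conjugate. The *regret* of an allocation $p$ at a type $v$ is

$$r(w;v,p)=\sup_z\,[\,w(v)+p\cdot(z-v)-w(z)\,]=w(v)+w^*(p)-v\cdot p .$$

Regret is nonnegative, is jointly convex in $(w,p)$, and vanishes exactly when $p\in\partial w(v)$.

A *pair* $(u,x)$ consists of functions $u_i\in\mathcal U_i$ and an allocation rule $x$. Its regrets are $r_i(v)=r(u_i;v,q_i(v))$, and its value is

$$V(u,x)=\mathbb E\Big[\sum_i\big(v_i\cdot x_i-u_i(v_i)\big)-C(x)\Big].$$

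Let $P(\varepsilon)$ be the supremum of $V$ over pairs whose regrets are at most $\varepsilon$ almost surely.

**Lemma 1 (Reformulation).** $P(\varepsilon)\le\Pi(\varepsilon)\le P(\varepsilon)+n\varepsilon$ for every $\varepsilon\ge0$.

A pair is *exact* if $q_i=\nabla u_i$ almost surely for all $i$. It is *optimal* if, in addition, $V(u,x)=\Pi(0)$. Let $\mathcal U^\circ$ be the set of all $u$ that occur in optimal pairs.

We use the following consequence of the definition of regret.

**(S)** If $w_k\to w$ locally uniformly, $r(w_k;v,p_k)\to0$, and $w$ is differentiable at $v$, then $p_k\to\nabla w(v)$.

Consider pairs $(u^k,x^k)$ whose values are bounded below and whose regrets tend uniformly to zero. The $u^k$ are uniformly Lipschitz and locally bounded. Along a subsequence they converge locally uniformly, and the $x^k$ converge weak*. The limit is exact by (S), and its value is at least the upper limit of the values because $C$ is convex. In particular, optimal pairs exist.

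**Virtual values.** For vector fields $\xi_i\in L^1(f_i;\mathbb R^{d_i})$, define

$$\Phi(\xi)=\mathbb E\max_{x\in X}\Big[\sum_i(v_i-\xi_i(v_i))\cdot x_i-C(x)\Big]+\sum_i\sup_{w\in\mathcal U_i}\mathbb E[\xi_i\cdot\nabla w-w].$$

Equivalently, $\Phi(\xi)$ is the supremum over all pairs of $V(u,x)-\sum_i\mathbb E[\xi_i\cdot(q_i-\nabla u_i)]$. Hence $\Phi\ge\Pi(0)$. Let $\Xi=\{\xi:\Phi(\xi)=\Pi(0)\}$. For $\xi\in\Xi$, every pair satisfies

$$V(u,x)\le\Pi(0)+\sum_i\mathbb E[\xi_i\cdot(q_i-\nabla u_i)],\tag{1}$$

and every optimal pair attains all the maxima in $\Phi(\xi)$. We call $v_i-\xi_i$ an optimal virtual value. In Myerson's (1981) regular case one can take $\xi_i=(1-F_i)/f_i$.

For $y=(y_i)_i$ in $L^\infty=\prod_iL^\infty(f_i;\mathbb R^{d_i})$, let

$$\psi(y)=\sup\{V(u,x):\ q_i=\nabla u_i+y_i\text{ a.s. for all }i\}.$$

**Lemma 2 (Duality).** The function $\psi$ is concave, and it is Lipschitz near $0$. Every supergradient $\Lambda$ of $\psi$ at $0$ has the form
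$$\Lambda(y)=\sum_i\mathbb E[\xi_i\cdot y_i]+\Lambda^s(y)\qquad\text{with }\xi\in\Xi.$$
Moreover, there are sets $A_i^k$, with probabilities tending to zero as $k\to\infty$, such that for each $k$ the term $\Lambda^s(y)$ depends only on the restrictions of the $y_i$ to $A_i^k$. In particular, $\Xi$ is nonempty.

**Notation.** A convex function $w$ has a second-order expansion almost everywhere (Alexandrov's theorem). We denote its Hessian by $D^2w$. Almost everywhere, this matrix is both the derivative of $\nabla w$ and the density of the absolutely continuous part of the distributional Hessian (Evans and Gariepy 1992, Chapter 6). For $g\succeq0$, write $|a|_g=\sqrt{a^\top ga}$. Define

$$J(u,\xi)=\sum_i\mathbb E\,|\xi_i(v_i)|_{D^2u_i(v_i)} .$$

**Theorem 1 (Square-root law).** Under Assumption 1,

$$\lim_{\varepsilon\downarrow0}\frac{\Pi(\varepsilon)-\Pi(0)}{\sqrt{2\varepsilon}}=\Gamma:=\max_{u\in\mathcal U^\circ}\ \inf_{\xi\in\Xi}J(u,\xi)<\infty .$$

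At a maximizing $u$, the infimum is attained.

### 2.1 Initial Remarks

The formula has a simple informal explanation. Put $\tau=\sqrt{2\varepsilon}$, and suppose that $u$ has Hessian $g$ at $v$. The allocations with regret at most $\varepsilon$ form approximately the ellipsoid $\nabla u(v)+\tau g^{1/2}\mathbb B$, where $\mathbb B$ is the unit ball. By (1), moving the allocation by $y$ is worth $\xi\cdot y$. The best move within the ellipsoid is therefore worth $\tau|\xi|_g$.

A proof has to overcome three obstacles. First, $\xi$ is only integrable, so a small set of types might account for most of the gain. Second, the seller can change $u$ with $\varepsilon$, and Hessians are not continuous under convergence of convex functions. Third, buyers compete for the same supply, so allocations cannot be moved one type at a time. Section 3 deals with the first two obstacles and Section 4 with the third.

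## 3. Upper Bound

### 3.1 A Localized Rounding Argument

Classical rounding removes all regret. The next lemma removes it only outside given sets, and the loss depends on how much regret is removed.

**Lemma 3 (Localized rounding).** Let $(u,x)$ be a pair with regrets $r_i$, and suppose that $|u_i^*(q_i(v_i))|\le B$ almost surely for all $i$. Fix measurable sets $G_i$, a discount $s\in(0,1)$, and $\theta>0$. There is a pair $(\hat u,\hat x)$, with interim allocations $\hat q_i$ and regrets $\hat r_i$, such that:

1. $\hat r_i\le(r_i+\theta)\mathbf 1_{G_i}$ almost surely;
2. $V(\hat u,\hat x)\ge V(u,x)-\sum_i\Big(sB+\dfrac{\mathbb E[r_i\mathbf 1_{G_i^c}]+2\theta}{s}\Big)$;
3. $\mathbb E\,r(u_i;v_i,\hat q_i(v_i))\le\mathbb E r_i+sB+2\theta$.

Taking $G_i=\emptyset$, $s=\sqrt\varepsilon$ and $\theta=\varepsilon$ recovers the known bound $\Pi(\varepsilon)-\Pi(0)=O(\sqrt\varepsilon)$.

### 3.2 Upper Bound via Duality

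The next lemma shows that neither kinks nor rapid oscillations of the indirect utility help the seller at order $\sqrt\varepsilon$.

**Lemma 4 (Semicontinuity).** Let convex functions $w_k$ converge locally uniformly to $w$ on $\mathbb R^d$, and let $\tau_k\downarrow0$. Suppose that $p_k$ is measurable and that $r(w_k;v,p_k(v))\le\tau_k^2/2$ almost everywhere. For every bounded, compactly supported vector field $\sigma$,

$$\limsup_k\frac1{\tau_k}\int\sigma\cdot(p_k-\nabla w_k)\,dv\le\int|\sigma|_{D^2w}\,dv .$$

**Proposition 1 (Performance upper bound).** There is $u^\circ\in\mathcal U^\circ$ such that

$$\limsup_{\varepsilon\downarrow0}\frac{\Pi(\varepsilon)-\Pi(0)}{\sqrt{2\varepsilon}}\le J(u^\circ,\xi)\quad\text{for every }\xi\in\Xi .$$

*Proof.* Choose $\varepsilon_k\downarrow0$ along which the upper limit is attained. Choose pairs $(u^k,x^k)$ with regrets at most $\varepsilon_k$ and values at least $P(\varepsilon_k)-\varepsilon_k$. Along a subsequence they converge to an optimal pair $(u^\circ,x^\circ)$. Since $u_i^*(q_i)=v_i\cdot q_i-u_i+r_i$, a single constant $B$ serves for all $k$ in Lemma 3.

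Fix $\xi\in\Xi$ and $\alpha\in(0,1)$. Choose sets $G_i\subset\{f_i>0\}\cap\mathcal S_i$, each of probability at least $1-\alpha^2$, on which $\xi_if_i$ is bounded. Apply Lemma 3 with $s=\alpha\sqrt{\varepsilon_k}$ and $\theta=\varepsilon_k^2$. The resulting pairs satisfy

$$V(\hat u^k,\hat x^k)\ge\Pi(\varepsilon_k)-n(B+1)\alpha\sqrt{\varepsilon_k}-o(\sqrt{\varepsilon_k}).\tag{2}$$

Along a further subsequence, $\hat u^k$ converges locally uniformly to some $\hat u$. By part 1 of Lemma 3 and (S), $\hat q_i^k\to\nabla\hat u_i$ almost surely. By part 3 and (S), $\hat q_i^k\to\nabla u_i^\circ$ in probability. The two gradients therefore agree almost everywhere on $\{f_i>0\}$, and so do their derivatives.

Outside $G_i$ we have $\hat q^k_i=\nabla\hat u^k_i$ almost surely. Inequality (1) now gives

$$V(\hat u^k,\hat x^k)-\Pi(0)\le\sum_i\int_{G_i}f_i\,\xi_i\cdot(\hat q_i^k-\nabla\hat u_i^k)\,dv .$$

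Apply Lemma 4 with $\sigma=f_i\xi_i\mathbf 1_{G_i}$ and $\tau_k^2=2(\varepsilon_k+\varepsilon_k^2)$, taking $p_k=\hat q_i^k$ on $G_i$ and $p_k=\nabla\hat u_i^k$ elsewhere. Together with (2), this bounds the upper limit by $J(u^\circ,\xi)+n(B+1)\alpha$. Let $\alpha\downarrow0$. ∎

## 4. Near-Optimal Mechanisms

**Lemma 5 (Shape of the low-regret set).** Suppose that a convex function $w$ has a second-order expansion at $v$ with Hessian $g$. As $\tau\downarrow0$, the compact convex sets

$$K_\tau(v)=\{y:\ r(w;v,\nabla w(v)+\tau y)\le\tau^2/2\}$$

converge to $g^{1/2}\mathbb B$ in the Hausdorff metric.

**Proposition 2 (Performance lower bound).** For every $u^\circ\in\mathcal U^\circ$ there is $\xi\in\Xi$ such that

$$\liminf_{\varepsilon\downarrow0}\frac{\Pi(\varepsilon)-\Pi(0)}{\sqrt{2\varepsilon}}\ge J(u^\circ,\xi).$$

The construction mixes an optimal pair with a small weight on a pair that violates incentives in a chosen direction. Mixing preserves feasibility, and the curvature of the optimal pair absorbs the violation.

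*Proof.* Let $(u^\circ,x^\circ)$ be optimal, and write $g_i=D^2u_i^\circ$. Fix a sequence of values $\varepsilon\downarrow0$ along which the lower limit $\underline\Gamma$ is attained, and put $\tau=\sqrt{2\varepsilon}$. Let $K_{i,\tau}$ be the sets of Lemma 5 for $u_i^\circ$.

*Step 1: Admissible directions.* Let $Y$ be the set of $y\in L^\infty$ such that, for every $i$, the essential supremum of $\operatorname{dist}(y_i(v),K_{i,\tau}(v))$ tends to zero along the sequence. The set $Y$ is convex and contains $0$. For $y\in Y$, let $y^\tau$ be the pointwise projection of $y$ on these sets. Then $y^\tau\to y$ in $L^\infty$.

*Step 2: The mechanism.* Fix $y\in Y$ and a small $\eta>0$. Take any pair $(u,x)$ with $q_i=\nabla u_i+\eta y_i^\tau$. With $\theta=\tau/(\tau+\eta)$, form the pair

$$(\tilde u,\tilde x)=(1-\theta)(u^\circ,x^\circ)+\theta(u,x).$$

Since $\theta\eta=(1-\theta)\tau$, its interim allocations are

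$$\tilde q_i=(1-\theta)(\nabla u_i^\circ+\tau y_i^\tau)+\theta\,\nabla u_i .$$

By joint convexity of regret, its regrets are at most $(1-\theta)\tau^2/2\le\varepsilon$.

*Step 3: Performance.* The value $V$ is concave. Optimizing over $(u,x)$ gives

$$\Pi(\varepsilon)-\Pi(0)\ge\frac{\tau}{\tau+\eta}\big(\psi(\eta y^\tau)-\psi(0)\big).$$

As $\psi$ is Lipschitz near zero, $\underline\Gamma\ge(\psi(\eta y)-\psi(0))/\eta$.

The superdifferential $\partial\psi(0)$ is convex and weak* compact, and the directional derivative of $\psi$ at $0$ is $\min_{\Lambda\in\partial\psi(0)}\Lambda(y)$. Letting $\eta\downarrow0$ and using Sion's minimax theorem, we obtain

$$\underline\Gamma\ge\sup_{y\in Y}\min_{\Lambda\in\partial\psi(0)}\Lambda(y)=\min_{\Lambda\in\partial\psi(0)}\sup_{y\in Y}\Lambda(y).$$

Take a minimizing $\Lambda$, and let $\xi$ and $A_i^k$ be as in Lemma 2. By Lemma 5 and Egorov's theorem, there are sets $E_i$ of probability arbitrarily close to one on which $g_i$ is bounded and $K_{i,\tau}$ converges uniformly. We may take $E_i$ disjoint from $A_i^k$ for one large $k$. Define

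$$y_i=\mathbf 1_{E_i}\,g_i\xi_i/|\xi_i|_{g_i},$$

with $y_i=0$ where the denominator vanishes. This vector lies in $g_i^{1/2}\mathbb B$, and $0\in K_{i,\tau}$, so $y\in Y$. Moreover, $\Lambda(y)=\sum_i\mathbb E[\mathbf 1_{E_i}|\xi_i|_{g_i}]$. Enlarging the $E_i$ gives $\underline\Gamma\ge J(u^\circ,\xi)$. ∎

*Proof of Theorem 1.* Apply Proposition 2 to the $u^\circ$ of Proposition 1. This shows that the limit exists and equals $\min_\xi J(u^\circ,\xi)$. By Proposition 2, the limit is at least $\inf_\xi J(u,\xi)$ for every $u\in\mathcal U^\circ$. It is finite by Lemma 3. ∎

## 5. The Impact of Market Structure

### 5.1 Explicit Constants

In two important cases the infimum over virtual values disappears.

**Corollary 1 (Scalar types).** Suppose that $d_i=1$ for all $i$ and that types and allocations are nonnegative. Let $F_i$ be the distribution function of $v_i$. Then

$$\Gamma=\max_{u\in\mathcal U^\circ}\sum_i\int_0^\infty(1-F_i(v))\sqrt{u_i''(v)}\,dv .$$

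Consider one good, no cost, and $n\ge2$ i.i.d. buyers. Suppose that the density is positive on $(0,\bar v)$, the virtual value is strictly increasing, and the reserve is $p^\star$. The optimal interim allocation is $F^{n-1}\mathbf 1\{v>p^\star\}$ (Myerson 1981), so

$$\Gamma=n\sqrt{n-1}\int_{p^\star}^{\bar v}(1-F)\,F^{\,n/2-1}\sqrt f\;dv .$$

If $f$ is continuous and positive at $\bar v$, substituting $z=F(v)$ gives $\Gamma\sim4/\sqrt{nf(\bar v)}$ as $n\to\infty$. The order of the gain thus rises when a second buyer arrives, but its coefficient tends to zero in large markets.

For two uniform buyers on $[0,1]$, we get $\Gamma=1/4$ and a gain of $\sqrt{\varepsilon/8}$ to first order. This is attained by keeping Myerson's allocation and adding $\tau(v-\tfrac12)^+$ to interim payments, where $\tau=\sqrt{2\varepsilon}\le\tfrac12$. A buyer who lowers the report by $h$ gains at most $\tau h-h^2/2\le\varepsilon$.

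**Corollary 2 (One buyer).** If $n=1$ and $C$ is differentiable on a neighborhood of $X$, then

$$\Gamma=\max_{u\in\mathcal U^\circ}\mathbb E\,\big|v-\nabla C(\nabla u(v))\big|_{D^2u(v)} .$$

If every optimal mechanism has a countable menu, then $\Gamma=0$. On the other hand, Daskalakis et al. (2017) solve the problem with two independent $\mathrm{Beta}(1,2)$ goods and no cost. On an open set of types their optimal utility is $v_2-s(v_1)$, with $s''<0$. Hence $\Gamma>0$, and a second good can change the order of the gain even with one buyer.

### 5.2 Many Buyers and Many Goods

We now consider $m\ge1$ goods and additive buyers. Thus $C=0$ and $X=\{x\ge0:\sum_ix_{ij}\le1\text{ for all }j\}$.

**Theorem 2 (Competition makes the square-root rate exact).** Let $n\ge2$ buyers have a common density $f$. Suppose that $f$ is Lipschitz on $\mathbb R^m$, that it is positive exactly on $(0,1)^m$, and that $\nabla f$ has bounded variation. Then $\Gamma>0$, so that

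$$\Pi(\varepsilon)-\Pi(0)=\Theta(\sqrt\varepsilon).$$

Independent $\mathrm{Beta}(a,b)$ values with $a,b\ge2$ are one example. On each instance covered by the theorem, every transformation from $\varepsilon$-incentive compatibility to exact incentive compatibility loses order $\sqrt\varepsilon$ on some mechanism.

**Main proof ideas.** The first ingredient gives a condition under which the seller can raise prices at first order while creating only second-order regret. Write $e_j$ for the $j$th unit vector.

**Proposition 3 (Surcharges).** In an additive auction, let $u$ be one buyer's utility in an optimal pair, and write $a_j=\partial_ju$. Suppose that there are a good $j$, a constant $M$, and a nondecreasing 1-Lipschitz function $\eta$ on $[0,1]$ with $\eta(0)=0$ such that $\mathbb E\eta(a_j)>0$ and

$$\mathbb E\,\big|\eta(a_j(v))-\eta(a_j(v-he_j))\big|^2\le M^2h^2\quad\text{for all small }h>0.\tag{3}$$

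Then $\Gamma>0$.

The second ingredient supplies $\eta$. In the setting of Theorem 2, averaging over permutations of the buyers gives an optimal pair with a common utility $u$. It also gives a common $\xi$ in $\Xi$. Put $\phi=v-\xi$.

Let $Z_j$ be the maximum of zero and the $n-1$ rival virtual values for good $j$. Let $Q_j$ be its quantile function, and define

$$c_j(p)=\int_0^pQ_j(y)\,dy,\qquad\lambda_j=dQ_j\ \text{ on }(0,1).$$

Thus $c_j$ is the shadow cost of promising good $j$, and the measure $\lambda_j$ is its second derivative.

An optimal pair maximizes virtual surplus. Hence $\Pr(Z_j<\phi_j(v))\le a_j(v)\le\Pr(Z_j\le\phi_j(v))$, which says that $a_j(v)$ maximizes $\phi_j(v)p-c_j(p)$ over $[0,1]$. Also, $u$ maximizes $\mathbb E[\xi\cdot\nabla w-w]$. Adding these two facts shows that $u$ maximizes

$$\mathcal L(w)=\mathbb E\Big[v\cdot\nabla w-w-\sum_kc_k(\partial_kw)\Big]\tag{4}$$

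over the common class $\mathcal U$.

**Proposition 4 (Regularity of shadow costs).** Under the assumptions of Theorem 2, every $\lambda_j$ is absolutely continuous and at least one is nonzero. Moreover, $\Pr(a_j>y)>0$ for every $y\in(0,1)$ in the support of $\lambda_j$.

*Proof of Theorem 2.* By Proposition 4, some $\lambda_j$ has density at least $\kappa>0$ on a set $T\subset\operatorname{supp}\lambda_j$ of positive Lebesgue measure. Let $\eta(p)=|T\cap[0,p]|$. Then $\mathbb E\eta(a_j)=\int_T\Pr(a_j>y)\,dy>0$. For $p\le p'$,

$$\frac{c_j(p)+c_j(p')}2-c_j\Big(\frac{p+p'}2\Big)=\frac12\int_p^{p'}\min(y-p,\,p'-y)\,\lambda_j(dy)\ge\frac\kappa8\big(\eta(p')-\eta(p)\big)^2.\tag{5}$$

Let $u_h(v)=u(v-he_j)$, which belongs to $\mathcal U$. Let $\pi=v\cdot\nabla u-u-\sum_kc_k(a_k)$, which is locally bounded. A change of variables gives

$$\mathcal L(u_h)=\int\big(\pi(v)+h\,a_j(v)\big)f(v+he_j)\,dv .$$

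The first and second differences of $f$ have $L^1$ norms $O(h)$ and $O(h^2)$. Therefore $2\mathcal L(u)-\mathcal L(u_h)-\mathcal L(u_{-h})=O(h^2)$. Since $u$ maximizes $\mathcal L$, it follows that $\mathcal L(u)-\mathcal L(u_h)=O(h^2)$.

Finally, $\mathcal L((u+u_h)/2)\le\mathcal L(u)$. Together with (5) and the convexity of the other $c_k$, this yields

$$\frac\kappa8\,\mathbb E\big|\eta(a_j(v))-\eta(a_j(v-he_j))\big|^2\le\frac{\mathcal L(u)-\mathcal L(u_h)}2=O(h^2).$$

Proposition 3 applies. ∎

The uniform density is not continuous on $\mathbb R^m$, so Theorem 2 does not cover it. It can be treated using a recent preprint.

**Corollary 3 (Uniform values).** If $n,m\ge2$ and all values are independent and uniform on $[0,1]$, then $\Gamma>0$.

*Proof.* Yin (2026, Theorem 1 and Lemma 2) proves that there are an optimal auction, with a common interim allocation $q$, and a nondecreasing Lipschitz function $G:[0,1]\to[0,1]$ with the following property. The score $G(q_j(v))$ is $(m+1)$-Lipschitz in $v_j$, equals $0$ at $v_j=0$, and equals $1$ at $v_j=1$.

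Take $\eta$ to be a small positive multiple of $G$. The Lipschitz bound gives (3) on $\{v_j\ge h\}$. On $\{v_j<h\}$, we have $0\le\eta(a_j(v-he_j))\le\eta(a_j(v))=O(h)$. Apply Proposition 3. ∎

## 6. Conclusion

To first order, the value of approximate incentive compatibility is determined by the curvature of the optimal exact mechanism and by its virtual values. A posted price has no such curvature. Competition among symmetric additive buyers with a smooth density always produces some.

Several questions remain. When $\Gamma=0$, Theorem 1 does not identify the next term. Its error term is also not claimed to be uniform in the numbers of buyers and goods. Finally, our incentive and participation constraints are interim constraints, and the upper bound relies on independent types. Dominant-strategy incentives and types that are correlated across buyers need other methods.

## Appendix A. Proofs for Section 2

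**Proof of Lemma 1.** Take a pair with regrets at most $\varepsilon$ almost surely. We first make the bound hold at every type. If exactly one buyer has an exceptional type, give that buyer a measurably selected subgradient of $u_i$ and exclude the others. If several do, exclude everyone. This is feasible by Assumption 1 and changes interim allocations only on null sets.

Charge $t_i(v)=v\cdot q_i(v)-u_i(v)$. Truthful utility is $u_i(v)\ge0$. Reporting $v'$ gives $u_i(v')+q_i(v')\cdot(v-v')\le u_i(v)+\varepsilon$. The profit is $V(u,x)$.

Conversely, take a feasible mechanism with truthful utilities $U_i$, and put
$$u_i(z)=\max\Big\{0,\ \sup_{v\in\mathcal S_i}[z\cdot q_i(v)-t_i(v)]\Big\}.$$
Then $u_i\in\mathcal U_i$ and $U_i\le u_i\le U_i+\varepsilon$ on $\mathcal S_i$. Since $u_i^*(q_i(v))\le t_i(v)$, regrets are at most $\varepsilon$. The profit is at most $V(u,x)+n\varepsilon$. ∎

**Proof of Lemma 2.** The function $\psi$ is concave and bounded above. Fix $x^0$ in the interior of $X$. Take $u_i(v)=(x_i^0\cdot v+L)^+$ with $L$ large, and $x_i=x_i^0+y_i(v_i)$. These pairs show that $\psi$ is bounded below near zero. Hence $\psi$ is Lipschitz there and has a supergradient at zero.

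For any such supergradient $\Lambda$ and any pair,

$$V(u,x)\le\Pi(0)+\Lambda(q-\nabla u).\tag{6}$$

The theorem of Yosida and Hewitt (1952) decomposes $\Lambda$ into an integrable part $\xi$ and a part $\Lambda^s$ concentrated on sets $A_i^k$ of vanishing probability. It remains to prove (1) for this $\xi$.

Given $(u,x)$, define $x^k$ as follows. If no buyer's type lies in the corresponding $A_i^k$, use $x$. If only buyer $i$'s type does, give that buyer $\nabla u_i(v_i)$ and exclude the others. Otherwise exclude everyone.

Then $V(u,x^k)\to V(u,x)$, and $q^k_i\to q_i$ boundedly in probability. On $A_i^k$ we have $q_i^k=\nabla u_i\prod_{l\ne i}\Pr(v_l\notin A_l^k)$, so $q_i^k-\nabla u_i$ tends to zero uniformly there. Thus $\Lambda^s(q^k-\nabla u)\to0$. Applying (6) to $(u,x^k)$ and passing to the limit gives (1). ∎

## Appendix B. Proofs for Section 3

**Proof of Lemma 3.** We treat each buyer separately and drop the index $i$.

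*A finite menu.* Let $t(v)=u^*(q(v))$. Partition the types, up to a null set, into finitely many cells $k=1,\dots,N$ of masses $\pi_k>0$. Let $k(v)$ be the cell containing $v$, and let $z_k$ and $t_k$ be the cell averages of $q$ and $t$. Add a null option with $z_0=0$ and $t_0=0$. Define

$$\rho(v,k)=u(v)-v\cdot z_k+t_k .$$

Jensen's inequality and $u^*(0)\le0$ give $\rho(v,k)\ge r(u;v,z_k)\ge0$. Choose the cells so that $q$ and $t$ vary little within each of them. Then $\rho(v,k(v))\le r(v)+\theta$.

*Matching with a bonus.* Put $\beta(v)=\rho(v,k(v))\mathbf 1_G(v)$ and

$$b(v,k)=v\cdot z_k-(1-s)t_k+\beta(v)\mathbf 1\{k=k(v)\}.$$

Over fees $\mu\in\mathbb R_+^N$, with $\mu_0=0$, minimize the coercive convex function

$$\mathbb E\max_{0\le k\le N}[b(v,k)-\mu_k]+\sum_{k\ge1}\pi_k\mu_k .$$

The first-order condition provides measurable probabilities $\gamma_k(v)$ supported on the maximizing options. Their means $\hat\pi_k=\mathbb E\gamma_k$ satisfy $\hat\pi_k\le\pi_k$ for $k\ge1$, with equality when $\mu_k>0$. Define

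$$\hat u(v)=\max_{0\le k\le N}[v\cdot z_k-(1-s)t_k-\mu_k],\qquad\hat q(v)=\sum_k\gamma_k(v)z_k .$$

Then $\hat u\in\mathcal U$. Each option used by $v$ is within $\beta(v)$ of the maximum defining $\hat u(v)$. Hence $\hat r\le\beta$, which proves part 1. For the same reason,

$$\mathbb E[v\cdot\hat q-\hat u]\ge(1-s)\sum_k\hat\pi_kt_k-\mathbb E\beta.\tag{7}$$

*Feasibility.* Each buyer independently draws an option from $\gamma(v)$. A buyer who draws $k\ge1$ is represented by a surrogate type, drawn from the prior conditional on cell $k$. Buyers who draw $0$ are represented by surrogates that fill the unused masses $\pi_k-\hat\pi_k$.

The surrogates are independent and follow the priors. Run $x$ on them, exclude the buyers who drew $0$, and let $\hat x$ be the mean allocation. Its interim allocations are the $\hat q$ above, and $\mathbb EC(\hat x)\le\mathbb EC(x)$.

*Payments.* The choice of $\gamma$ and complementary slackness give $\mathbb E\sum_k\gamma_kb(v,k)\ge\mathbb Eb(v,k(v))$. Write $b(v,k)=u(v)+st_k-\tilde\rho(v,k)$, where

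$$\tilde\rho(v,k)=\rho(v,k)-\beta(v)\mathbf 1\{k=k(v)\}\ge0 .$$

With $\omega=\mathbb E[r\mathbf 1_{G^c}]+\theta$, we obtain

$$s\Big(\mathbb Et-\sum_k\hat\pi_kt_k\Big)+\mathbb E\sum_k\gamma_k\tilde\rho(v,k)\le\omega.\tag{8}$$

In particular, $\sum_k\hat\pi_kt_k\ge\mathbb Et-\omega/s$. Substitute this in (7), and use $\mathbb E[v\cdot q-u]=\mathbb Et-\mathbb Er$ and $\mathbb E\beta\le\mathbb Er+\theta$. The loss for this buyer is at most $sB+\omega/s+\theta$, which proves part 2.

Finally, $|\mathbb Et-\sum_k\hat\pi_kt_k|\le B$. Convexity of regret and (8) give

$$\mathbb E\,r(u;v,\hat q)\le\mathbb E\sum_k\gamma_k\rho(v,k)\le\omega+sB+\mathbb E\beta\le\mathbb Er+sB+2\theta .$$

This proves part 3. ∎

**Proof of Lemma 4.** Put $z_k=(p_k-\nabla w_k)/\tau_k$. For each fixed $a\in\mathbb R^d$, the regret bound gives

$$a\cdot z_k(v)\le\tfrac12+b_k^a(v),\qquad b_k^a(v)=\frac{w_k(v+\tau_ka)-w_k(v)-\tau_ka\cdot\nabla w_k(v)}{\tau_k^2}\ge0.\tag{9}$$

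For a smooth compactly supported $\varphi$,

$$\int\varphi\,b_k^a=\int w_k(v)\,\frac{\varphi(v-\tau_ka)-\varphi(v)+\tau_ka\cdot\nabla\varphi(v)}{\tau_k^2}\,dv\longrightarrow\frac12\int w\,\partial_{aa}\varphi.\tag{10}$$

Fix a ball. The identity in (10), with a cutoff $\varphi$, shows that the integral of $b_k^a$ over the ball is at most $M|a|^2$, uniformly in $k$ and in $|a|\le1$. Take $a=\pm\ell e_j$ in (9), with $0<\ell\le1$. For every measurable subset $E$ of the ball,

$$\int_E|z_k\cdot e_j|\le\frac{|E|}{2\ell}+2M\ell .$$

Thus $z_k$ is locally uniformly integrable. Along a subsequence attaining the upper limit, it converges weakly in $L^1_{\rm loc}$ to some $z$.

By (9) and (10), $a\cdot z\le\frac12+\frac12\partial_{aa}w$ as measures. Taking absolutely continuous parts gives $a\cdot z\le\frac12+\frac12|a|^2_{D^2w}$ almost everywhere. This holds simultaneously for all rational $a$, and hence for all $a$. Optimizing the scale of $a$ gives $a\cdot z\le|a|_{D^2w}$. Take $a=\sigma(v)$ and integrate. ∎

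## Appendix C. Proof for Section 4

**Proof of Lemma 5.** The standard formula for the support function of an $\varepsilon$-subdifferential (Rockafellar 1970, Section 23) gives

$$\max_{y\in K_\tau(v)}a\cdot y=\inf_{s>0}\Big[\frac1{2s}+\frac{w(v+\tau sa)-w(v)-\tau s\,a\cdot\nabla w(v)}{\tau^2s}\Big].$$

The second term is nonnegative and nondecreasing in $s$. It converges to $s|a|_g^2/2$, uniformly for $s$ in compact subsets of $(0,\infty)$. The infimum therefore converges to $|a|_g$, which is the support function of $g^{1/2}\mathbb B$. In finite dimensions, pointwise convergence of support functions implies Hausdorff convergence. ∎

## Appendix D. Proofs for Section 5

**Proof of Corollary 1.** Drop the buyer index, and fix an optimal $u$ and $\xi\in\Xi$. On $[0,\infty)$, the members of $\mathcal U$ are the functions $w(v)=w(0)+\int(v-p)^+\mu(dp)$. Here $w(0)\ge0$, and $\mu$ is a nonnegative measure on $[0,\infty)$ of mass at most $\max X_i$. We have

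$$\mathbb E[\xi w'-w]=-w(0)+\int H\,d\mu,\qquad H(p)=\int_p^\infty\big(\xi f-(1-F)\big)\,dv .$$

Since $u$ maximizes this expression, its measure is concentrated on the maximizers of $H$. The derivative of $H$ vanishes almost everywhere on that set. Thus $\xi f=1-F$ almost everywhere on $\{v>0:u''(v)>0\}$. Substitute this in $J$. ∎

**Proof of Corollary 2.** Fix an optimal $u$ and $\xi\in\Xi$. Almost surely, $\nabla u(v)$ maximizes $(v-\xi)\cdot x-C(x)$ on $X$. Hence $\nu=v-\xi-\nabla C(\nabla u)$ is an outer normal to $X$ at $\nabla u(v)$.

Every allocation with finite regret lies in $X$, so $\nu\cdot y\le0$ on $K_\tau(v)$. Lemma 5 gives $|\nu|_{D^2u}=0$. Therefore $|\xi|_{D^2u}=|v-\nabla C(\nabla u)|_{D^2u}$. ∎

**Proof of Proposition 3.** For small $\tau>0$, replace this buyer's utility by

$$w(v)=\sup_p\,[v\cdot p-u^*(p)-\tau\eta(p_j)]$$

and keep the allocation rule. We have $w\in\mathcal U$, because $\eta(0)=0$ and $u^*(0)\le0$. The new regret is at most $\bar r=w-u+\tau\eta(a_j)$. The new value is $\Pi(0)+\tau\mathbb E\eta(a_j)-\mathbb E\bar r$.

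For any $p$ and any $s\in[0,\tau]$,

$$v\cdot p-u^*(p)\le u(v-se_j)+sp_j=u(v)-\int_0^s[a_j(v-he_j)-p_j]\,dh .$$

The integrand is nonincreasing in $h$. Choosing the best $s$ replaces the integral by $\int_0^\tau[a_j(v-he_j)-p_j]^+dh$. Since $(a-p)^+\ge\eta(a)-\eta(p)$, we obtain

$$0\le\bar r(v)\le\int_0^\tau\big[\eta(a_j(v))-\eta(a_j(v-he_j))\big]\,dh .$$

By (3) and Minkowski's inequality, $(\mathbb E\bar r^2)^{1/2}\le M\tau^2$.

Fix $K\ge1$. Apply Lemma 3 with $G=\{\bar r\le K\tau^2\}$ for this buyer, the whole type space for the others, $s=\tau/\sqrt K$, and $\theta=\tau^3$. The constant $B$ can be chosen independently of $K$ and $\tau$. Since $\mathbb E[\bar r\mathbf 1_{G^c}]\le M^2\tau^2/K$,

$$\Pi(K\tau^2+\tau^3)\ge\Pi(0)+\tau\Big(\mathbb E\eta(a_j)-\frac{nB+M^2}{\sqrt K}\Big)-O(\tau^2).$$

Choose $K$ so that the bracket is positive, and let $\tau\downarrow0$. ∎

### D.1 Proof of Proposition 4

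Call $y$ a *tight level* for good $j$ if either $y=1$, or $y\in(0,1)$ lies in the support of $\lambda_j$. A *$j$-line* is a line parallel to $e_j$ that meets the open cube. We use Lebesgue measure on the set of such lines.

The proof has five steps. Competition prevents types from accumulating at a tight level (Step 1). Convexity then forces many $j$-lines to cross that level (Steps 2 and 3). If the marginal shadow cost had a singular part at the crossings, a small discount would be profitable (Step 4). Finally, the shadow costs cannot all be linear (Step 5).

**Step 1: Little mass lies near a tight level.** We show that, for each tight level $y$ and all $\delta>0$,

$$\Pr(|a_j-y|<\delta)\le4\delta/y,\qquad\Pr(a_j<y)=y^{1/(n-1)}.\tag{11}$$

The argument uses Border's (1991) feasibility bounds. Put $s=y^{1/(n-1)}$.

Suppose that $y<1$, and let $z=Q_j(y)$. The function $Q_j$ is not constant near $y$, so $y$ equals either $\Pr(Z_j\le z)$ or $\Pr(Z_j<z)$. In the first case let $H=\{\phi_j>z\}$. In the second case $z>0$, and we let $H=\{\phi_j\ge z\}$. If $y=1$, let $H=\emptyset$. In all cases $\Pr(H^c)=s$. Whenever some buyer's type lies in $H$, good $j$ is allocated entirely to buyers with types in $H$.

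Let $A$ be a set of types of probability $\alpha>0$. By symmetry,

$$n\mathbb E[a_j\mathbf 1_A]\ge(s+\alpha)^n-s^n\ \text{ if }A\subset H,\qquad n\mathbb E[a_j\mathbf 1_A]\le s^n-(s-\alpha)^n\ \text{ if }A\subset H^c .$$

Now $t^{n-1}\ge s^{n-2}t$ for $t\ge s$, and the reverse inequality holds for $0\le t\le s$. Also, $s^{n-2}\ge y$. It follows that $\mathbb E[a_j\mid A]\ge y+y\alpha/2$ in the first case and $\mathbb E[a_j\mid A]\le y-y\alpha/2$ in the second.

Thus $H\cap\{a_j<y+\delta\}$ and $H^c\cap\{a_j>y-\delta\}$ each have probability at most $2\delta/y$. This proves (11), and with it the last assertion of the proposition.

By covering with intervals, (11) also gives

$$\Pr(a_j\in S)=0\quad\text{for every compact Lebesgue-null set }S\subset\operatorname{supp}\lambda_j\cap(0,1).\tag{12}$$

**Step 2: Most lines avoid flat points.** Let $y$ be tight for good $k$. Call a point $z$ of the open cube *$(k,y)$-flat* if $u$ is affine with slope $y$ on a segment parallel to $e_k$ and centered at $z$. We claim that, for $l\ne k$, almost every $l$-line contains no such point.

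The subdifferential of a convex function is constant on the relative interior of a segment on which the function is affine. At a flat point $z$, the one-sided derivatives of $u$ in direction $e_l$ therefore agree at $z$ and at $z\pm\rho e_k$, for a small fixed $\rho$. Hence, as $h\downarrow0$,

$$u(z+he_l\pm\rho e_k)-u(z+he_l)=\pm\rho y+o(h).$$

By convexity, both one-sided derivatives of $u$ in the $k$th coordinate at $z+he_l$ equal $y+o(h)$.

On the $l$-line through $z$, the integral of $f\mathbf 1\{|a_k-y|<\delta\}$, divided by $\delta$, thus tends to infinity as $\delta\downarrow0$. By (11) and Fatou's lemma, this can happen only for a null set of lines. The claim follows.

In particular, for $k\ne j$, almost every $j$-line has the following property:

$$\text{no subgradient }p\text{ of }u\text{ at a point of the line in the open cube has }p_k=1.\tag{13}$$

Indeed, all slopes are at most one. Such a subgradient at $z$ would force slope one on the whole ray $z+\mathbb R_+e_k$. Then $z+te_k$ would be $(k,1)$-flat for small rational $t>0$. The exceptional $j$-lines therefore lie in countably many translates of a null set.

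**Step 3: Tight levels are crossed.** Let $y<1$ be tight for good $j$. We claim that a positive measure of $j$-lines *cross* $y$, meaning that $a_j$ takes values both below and above $y$ on the part of the line in the open cube.

Suppose not, and index the $j$-lines by $(0,1)^{m-1}$. Let $D^+$ be the set of lines on which the slope of $u$ is at least $y$ throughout the open cube. Define $D^-$ in the same way with slope at most $y$. Both sets are relatively closed. Their union has full measure, so it contains every line.

By (11), neither set has full measure. If $m=1$, this is already a contradiction. Otherwise, the indicator of $D^+$ is not almost everywhere constant. For some $l\ne j$, a positive measure of the segments of $(0,1)^{m-1}$ in direction $e_l$ therefore meet both $D^+$ and its complement.

By connectedness, each of these segments meets $D^+\cap D^-$. Every point of the open cube above $D^+\cap D^-$ is $(j,y)$-flat. Thus a positive measure of $l$-lines contain flat points, contrary to Step 2.

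By (11), $a_j\ne y$ almost everywhere in the cube. So almost every crossing line $\ell$ has a unique crossing point $b(\ell,y)$. At this point $u$ has a subgradient $p$ with $p_j=y$. By (13), for almost every crossing line this subgradient lies in $[0,1)^m$.

**Step 4: Discounts exclude a singular part.** Fix $\kappa>0$. Let $\zeta\ge0$ be continuous on $[0,1]^m$ and zero outside $[0,1-\kappa]^m$. Offer each allocation $p$ at a discount $\tau\zeta(p)$, and define

$$w(v)=\sup_p\,[v\cdot p-u^*(p)+\tau\zeta(p)],\qquad\Delta=w-u .$$

Then $w\in\mathcal U$ and $0\le\Delta\le\tau\max\zeta$. As $\tau\downarrow0$, the ratio $\Delta/\tau$ tends to $\zeta(\nabla u)$ almost everywhere. Moreover, at almost every point where $\Delta>0$, we have $\nabla w\in[0,1-\kappa]^m$.

Write $c_k(p)=Q_k(0^+)p+\int(p-y)^+\lambda_k(dy)$. Integrating the linear terms of (4) by parts gives

$$0\ge\mathcal L(w)-\mathcal L(u)\ge-M\int\Delta\,(f+|\nabla f|)-\sum_k\int I_k(y)\,\lambda_k(dy),\tag{14}$$

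where $M$ is a constant and $I_k(y)=\int[(\partial_kw-y)^+-(\partial_ku-y)^+]f$.

Restrict all functions to a $k$-line, parametrized by $t\in[0,1]$. Let $b'$ minimize $w(t)-yt$, and let $b$ minimize $u(t)-yt$. Let $I$ be the interval between $b$ and $b'$. Since $f(1)=0$, this line's contribution to $I_k(y)$ is

$$-\Delta(b')f(b')-\int_I|u'-y|\,f-\int_{b'}^1\Delta\,f'.\tag{15}$$

The last term is at most $\int_0^1\Delta|f'|$. It vanishes if $y>1-\kappa$, because $w'\ge y$ beyond $b'$.

The first two terms are nonpositive. Since $\int_I|u'-y|=u(b')-u(b)-y(b'-b)$, their sum is at most

$$-\big(\min_If\big)\big[w(b')-u(b)-y(b'-b)\big].$$

If $p$ is a subgradient of $u$ at $b$ with $p_k=y$, then the definition of $w$ shows that the bracket is at least $\tau\zeta(p)$. On a line with a unique crossing point, $b'\to b$ as $\tau\downarrow0$.

Substitute (15) in (14), and keep the first two terms of (15) only for $k=j$ and for crossing lines. The masses $\lambda_k((0,1-\kappa])$ are finite. Dividing by $\tau$ and using Fatou's lemma, we obtain

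$$\int\lambda_j(dy)\int_{\ell\text{ crossing }y}f(b(\ell,y))\max_{\substack{p\in\partial u(b(\ell,y))\\p_j=y}}\zeta(p)\;d\ell\ \le\ M_\kappa\int\zeta(\nabla u)\,(f+|\nabla f|)\,dv,\tag{16}$$

where $M_\kappa$ does not depend on $\zeta$.

Let $S$ be as in (12). Let $\zeta$ decrease to $\mathbf 1_S(p_j)\chi(p)$, where $\chi$ is a continuous cutoff equal to one on $[0,1-2\kappa]^m$ and zero outside $[0,1-\kappa]^m$. The right side of (16) tends to zero by (12), because $|\nabla f|\,dv$ is absolutely continuous with respect to $f\,dv$.

Now let $\kappa\downarrow0$ along a sequence. We conclude that, for $\lambda_j$-almost every $y\in S$, almost no crossing line has a subgradient $p\in[0,1)^m$ with $p_j=y$ at its crossing point. Step 3 shows the opposite for every $y\in S$. Hence $\lambda_j(S)=0$. By inner regularity, $\lambda_j$ is absolutely continuous.

**Step 5: Some shadow cost is nonlinear.** Suppose that all the $\lambda_k$ vanish. Then $c_k(p)=Q_kp$ for a constant vector $Q\ge0$, and

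$$\mathcal L(w)=\int w\,\varphi\,dv,\qquad\varphi=-\operatorname{div}\big((v-Q)f\big)-f\in L^1 .$$

Let $w_\tau$ be the supremum of the affine minorants of $(1+\tau)u$ with slopes in $[0,1]^m$. Then $w_\tau\in\mathcal U$ and $u\le w_\tau\le(1+\tau)u$.

By (11) at level one, $\max_ka_k<1$ almost everywhere in the cube. At each such point, $w_\tau=(1+\tau)u$ for small $\tau$. Dominated convergence and the optimality of $u$ give

$$\mathcal L(u)=\lim_{\tau\downarrow0}\frac{\mathcal L(w_\tau)-\mathcal L(u)}\tau\le0 .$$

If some $Q_k<1$, then a posted price $p\in(Q_k,1)$ gives $\mathcal L((v_k-p)^+)>0$, a contradiction. Thus all $Q_k\ge1$. But then $0=\mathcal L(0)\le\mathcal L(u)=\mathbb E[(v-Q)\cdot\nabla u-u]$ forces $\nabla u=0$ almost surely. This is impossible, because the optimal revenue is positive. ∎
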